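# G-closure for parabolic equations with symmetric coefficients: limits, contrast, optimal bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the G-limits of parabolic equations whose coefficients are symmetric and measurable in space and time. In every dimension $n\ge2$, each real, bounded, uniformly elliptic coefficient field, symmetric or not, is a limit of scalar conductivities taking only two values. The smaller value can be any positive number below the ellipticity constant of the limit. For $n\ge3$ we find the contrast between the two values that is needed, up to a dimensional factor. We also show that limits of symmetric coefficients with eigenvalues in $[\lambda,\Lambda]$ lie in an explicit convex set, which cannot be reduced uniformly in the dimension. In particular, their antisymmetric part has norm at most $\frac12(\sqrt\Lambda-\sqrt\lambda)^2$. We give two applications: incompressible convection is a limit of pure conduction, and Rayleigh's monotonicity principle fails by an arbitrarily large factor.

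## 1. Introduction

The G-closure problem asks which effective media can be made by mixing given materials. For elliptic equations it has a classical answer. Spagnolo [Spa68] proved that symmetric coefficients with eigenvalues in a fixed interval form a compact class. Marino and Spagnolo [MS69] showed that every symmetric coefficient field is a limit of scalar ones, at the price of a dimensional factor in the ellipticity constants. Mixtures of two isotropic phases were then described exactly by Murat and Tartar [MT97] and by Lurie and Cherkaev [LC84].

Consider now the equation
$$\partial_tu-\operatorname{div}(A(t,x)\nabla u)=f .$$
If the coefficients do not depend on time, or are equicontinuous in time, parabolic G-convergence reduces to elliptic G-convergence at each time [Spa68, CS77]. Limits of symmetric coefficients are then symmetric. For measurable time dependence there is a general compactness theory [Spa77, ZKO81], but symmetry may be lost. This already happens in periodic homogenization when time and space oscillate on the parabolic scale, where the cell problem is itself parabolic [BLP78]. A recent example is in [Dir26]: planar travelling laminates whose effective matrices have a nonzero antisymmetric part are used there to disprove a boundary estimate.

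To our knowledge, the operators that arise as limits have not been described. There are three questions.

1. Which non-symmetric operators are limits of symmetric ones, or of scalar ones?
2. How large must the contrast of the approximating coefficients be?
3. Which bounds does the symmetry of a sequence impose on its limit?

We answer the first question in every dimension. We answer the second up to a constant when $n\ge3$, and the third with bounds that are optimal among those independent of $n$. We do not determine the exact closure when the dimension and both ellipticity constants are fixed, nor the optimal contrast in the plane.

## 2. Summary of the results

A *field* is a measurable map from $\mathbb R^{1+n}$ to the real $n\times n$ matrices. For $0<\alpha\le\beta$, let $\mathcal M(\alpha,\beta)$ be the set of real matrices $A$ such that
$$A\xi\cdot\xi\ge\alpha|\xi|^2\quad\text{and}\quad |A\xi|^2\le\beta\,A\xi\cdot\xi\qquad(\xi\in\mathbb R^n).$$
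Every bounded, uniformly elliptic field takes its values in such a set. Let $\mathcal S(\alpha,\beta)$ be the set of symmetric matrices with eigenvalues in $[\alpha,\beta]$. The definition of G-convergence is recalled in Section 3.1.

### 2.1. The closure of two-phase media

**Theorem 2.1 (Every operator is a limit).** *Let $n\ge2$ and $0<\lambda<\alpha\le\beta$. There is $\Lambda=\Lambda(n,\lambda,\alpha,\beta)$ with the following property. Every $\mathcal M(\alpha,\beta)$-valued field is the G-limit of a sequence $a_kI$, where the functions $a_k$ take only the values $\lambda$ and $\Lambda$.*

**Theorem 2.2 (Optimal contrast).** *If $n\ge3$, the conclusion of Theorem 2.1 holds with $\lambda=\alpha/8$ and $\Lambda=800\,n^52^n\beta$.*

A G-limit of $\mathcal S(\lambda,\Lambda)$-valued fields always takes its values in $\mathcal M(\lambda,\Lambda)$. So one cannot take $\lambda>\alpha$ in Theorem 2.1, and Theorem 2.2 is optimal up to the two constant factors. In other words, when $n\ge3$, time-dependent mixtures of two isotropic materials fill the whole non-symmetric class, with the same kind of loss as in the theorem of Marino and Spagnolo.

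### 2.2. The optimal bound

For $0<\lambda<\Lambda$, set
$$c=\frac{\lambda+\Lambda}2,\qquad s=\sqrt{\lambda\Lambda},\qquad \mathcal L_n(\lambda,\Lambda)=\{A\in\mathbb R^{n\times n}:\ \|A-cI+isI\|\le c\},$$
where the norm is the operator norm on $\mathbb C^n$. We shall see that $\mathcal S(\lambda,\Lambda)\subset\mathcal L_n(\lambda,\Lambda)\subset\mathcal M(\lambda,\Lambda)$.

**Theorem 2.3 (What remains of symmetry).**

1. *The class of $\mathcal L_n(\lambda,\Lambda)$-valued fields is closed under G-convergence. In particular, every G-limit $A$ of $\mathcal S(\lambda,\Lambda)$-valued fields satisfies, almost everywhere,*
$$\Big\|\frac{A-A^T}2\Big\|\le\frac{(\sqrt\Lambda-\sqrt\lambda)^2}2.\tag{2.1}$$
2. *Let $A\in\mathcal L_n(\lambda,\Lambda)$ and $\varepsilon>0$. There are $N>n$ and a periodic $\mathcal S(\lambda,\Lambda)$-valued field on $\mathbb R^{1+N}$ whose homogenized matrix $B_*$ satisfies $\|B_*\iota-\iota A\|\le\varepsilon$. Here $\iota:\mathbb R^n\to\mathbb R^N$ is the inclusion. In particular, no smaller constant in (2.1) works in all dimensions.*

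### 2.3. Road map

Section 3 contains the general tools. It shows that the set of constant limits is convex and passes from two phases to symmetric matrices. It then remains to produce antisymmetric matrices. For $n\ge3$, Section 4 does so with a rotating helical medium whose cell problem is explicit. In the plane, Section 5 uses a checkerboard whose squares exchange their heat in a four-step cycle, with almost no dissipation. Theorem 2.3 is proved in Section 6, and the applications are in Section 7.

**Notation.** We write $(a\otimes b)\xi=(b\cdot\xi)a$ and $a\wedge b=a\otimes b-b\otimes a$. The product $a\cdot b$ is bilinear, also for complex vectors. The symmetric part of $A$ is $A^{\rm sym}$, and $\langle\cdot\rangle$ is the space-time mean of a periodic function.

## 3. The framework

### 3.1. G-convergence

Let $A_k$ and $A$ be $\mathcal M(\alpha,\beta)$-valued fields. Given a bounded cylinder $Q=(t_0,t_1)\times\Omega$ and $f\in L^2((t_0,t_1);H^{-1}(\Omega))$, let $u_k\in L^2((t_0,t_1);H^1_0(\Omega))$ solve
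$$\partial_tu_k-\operatorname{div}(A_k\nabla u_k)=f,\qquad u_k(t_0)=0 .$$
Let $u$ solve the same problem for $A$. We say that $A_k$ *G-converges* to $A$ if, for all $Q$ and $f$, we have $\nabla u_k\rightharpoonup\nabla u$ and $A_k\nabla u_k\rightharpoonup A\nabla u$ in $L^2(Q)$.

We use the following classical facts; see [Spa77, ZKO81, DM97].

- **(G1)** On the set of $\mathcal M(\alpha,\beta)$-valued fields, G-convergence is the convergence for a compact metric topology.
- **(G2)** Suppose that $A_k$ G-converges to $A$, that $\partial_tu_k=\operatorname{div}(A_k\nabla u_k)$ in a cylinder, and that $u_k\rightharpoonup u$ in $L^2_tH^1_x$ there. Then $A_k\nabla u_k\rightharpoonup A\nabla u$ in $L^2$.
- **(G3)** If two G-convergent sequences agree on an open set, their limits agree almost everywhere on that set.
- **(G4)** Almost everywhere convergence implies G-convergence.

These facts are usually stated on a fixed cylinder. The versions above follow by exhausting $\mathbb R^{1+n}$ with cylinders and using a diagonal argument.

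### 3.2. The cell problem

Let $A$ be an $\mathcal M(\alpha,\beta)$-valued field that is periodic in each variable. Let $V$ be the Hilbert space of real periodic functions $\varphi$, modulo constants, with $\nabla\varphi$ and $|\partial_t|^{1/2}\varphi$ square integrable on a period cell. The form
$$[\varphi,\psi]=\langle\psi\,\partial_t\varphi\rangle$$
extends to a bounded antisymmetric form on $V$.

For each $\xi\in\mathbb R^n$ there is a unique $\chi_\xi\in V$ such that
$$[\chi_\xi,\psi]+\langle A(\xi+\nabla\chi_\xi)\cdot\nabla\psi\rangle=0\qquad(\psi\in V).\tag{3.1}$$
This follows from Kaplan's argument [Kap66], presented in abstract form in [AB24]. Let $H$ be the periodic Hilbert transform in time, with symbol $i\operatorname{sgn}\tau$. Then $[\varphi,H\varphi]=\langle(|\partial_t|^{1/2}\varphi)^2\rangle$. The form in (3.1) therefore becomes coercive when $\psi$ is replaced by $(1+\epsilon H)\psi$ with $\epsilon>0$ small, and the Lax–Milgram lemma applies. The same holds for the backward problem, in which $[\cdot,\cdot]$ has the opposite sign.

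The *homogenized matrix* is defined by $A_*\xi=\langle A(\xi+\nabla\chi_\xi)\rangle$.

Call $(e,j)$ an *admissible pair for $\xi$* if $e=\xi+\nabla\varphi$ with $\varphi\in V$, the vector field $j$ is periodic and locally square integrable, and $\operatorname{div}j=\partial_t\varphi$. The last condition means that $\langle j\cdot\nabla\psi\rangle=-[\varphi,\psi]$ for all $\psi\in V$.

The next lemma uses the standard device of testing with the adjoint corrector. No ellipticity constant appears in it, which will matter in Section 5.

**Lemma 3.1 (Approximate correctors).** *Assume that $A$ is symmetric, and let $(e,j)$ be admissible for $\xi$. Then, for all $\eta\in\mathbb R^n$,*
$$\big|(\langle j\rangle-A_*\xi)\cdot\eta\big|^2\le(A_*\eta\cdot\eta)\,\big\langle A^{-1}(j-Ae)\cdot(j-Ae)\big\rangle .$$

*Proof.* Solve the backward cell problem to find $\psi\in V$ such that $g=\eta+\nabla\psi$ satisfies $\langle Ag\cdot\nabla\varphi\rangle=[\psi,\varphi]$ for all $\varphi\in V$. For an admissible pair with $e=\xi+\nabla\varphi$,
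$$\langle j\cdot g\rangle=\langle j\rangle\cdot\eta-[\varphi,\psi],\qquad\langle Ae\cdot g\rangle=\xi\cdot\langle Ag\rangle-[\varphi,\psi].$$
Hence
$$\langle(j-Ae)\cdot g\rangle=\langle j\rangle\cdot\eta-\xi\cdot\langle Ag\rangle .$$
Applied to $e=\xi+\nabla\chi_\xi$ and $j=Ae$, this gives $\xi\cdot\langle Ag\rangle=A_*\xi\cdot\eta$ for every $\xi$. Since $[\psi,\psi]=0$, we also have $\langle Ag\cdot g\rangle=\eta\cdot\langle Ag\rangle=A_*\eta\cdot\eta$. The Cauchy–Schwarz inequality concludes the proof. ∎

### 3.3. The closure of a set of matrices

For $\mathcal K\subset\mathcal M(\alpha,\beta)$, let $G\mathcal K$ be the set of constant matrices that are G-limits of $\mathcal K$-valued fields.

**Lemma 3.2 (Properties of the closure).**

1. *$G\mathcal K$ is compact and contains $\mathcal K$. Every $G\mathcal K$-valued field is a G-limit of $\mathcal K$-valued fields. In particular, $GG\mathcal K=G\mathcal K$.*
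2. *If $A$ is periodic and $G\mathcal K$-valued, then $A_*\in G\mathcal K$.*
3. *$G\mathcal K$ is convex.*
4. *Let $A_1,A_2\in G\mathcal K$ have the block form $A_i=A_i'\oplus a_i$ in a decomposition $\mathbb R^n=e^\perp\oplus\mathbb Re$, where $e$ is a coordinate vector. Then*
$$\tfrac12(A_1'+A_2')\oplus\frac{2a_1a_2}{a_1+a_2}\in G\mathcal K .$$
5. *If $\tau>0$ and $R$ is orthogonal, then $G(\tau R\mathcal KR^T)=\tau R(G\mathcal K)R^T$.*

*Proof.* (1) By (G1), the set of G-limits of $\mathcal K$-valued fields is closed. With (G4), this shows that $G\mathcal K$ is compact.

Let $A$ be constant on each cube of a grid in $\mathbb R^{1+n}$, with values in $G\mathcal K$. Choose an approximating sequence for each value and paste these sequences along the grid. By (G3), every limit point of the pasted sequence equals $A$, so the sequence G-converges to $A$.

Now let $A$ be any $G\mathcal K$-valued field. On each dyadic cube of a given generation, replace $A$ by a point of $G\mathcal K$ nearest to its average. The resulting fields converge to $A$ almost everywhere, and (G4) applies.

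(2) The functions $\xi\cdot x+k^{-1}\chi_\xi(k^2t,kx)$ solve the equation with coefficients $A(k^2t,kx)$. They converge weakly to $\xi\cdot x$, and their fluxes converge weakly to $A_*\xi$. By (G1) and (G2), the fields $A(k^2t,kx)$ G-converge to $A_*$. Now use (1).

(3) If a periodic field depends only on $t$, then $\chi_\xi=0$ and $A_*=\langle A\rangle$.

(4) Alternate $A_1$ and $A_2$ in time-independent layers of equal thickness normal to $e$. For $\xi\perp e$ the corrector vanishes. For $\xi=e$ the cell problem is one-dimensional and gives the harmonic mean.

(5) Rescale time and rotate space. ∎

We call the operation in (4) *lamination in the direction $e$*. Set
$$\mathcal G(\lambda,\Lambda)=G\{\lambda I,\Lambda I\}.$$
This set is convex and invariant under orthogonal conjugation. It contains $aI$ for every $a\in[\lambda,\Lambda]$, so it increases with the interval $[\lambda,\Lambda]$. By Lemma 3.2(1), Theorems 2.1 and 2.2 reduce to the inclusion $\mathcal M(\alpha,\beta)\subset\mathcal G(\lambda,\Lambda)$.

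### 3.4. From two phases to symmetric matrices

The following lemma is a version of the theorem of Marino and Spagnolo [MS69]. Convexity gives a short proof.

**Lemma 3.3.** *If $n\ge2$ and $\Lambda\ge n2^{n+1}\lambda$, then $G\mathcal S\big(2\lambda,\Lambda/(n2^n)\big)\subset\mathcal G(\lambda,\Lambda)$.*

*Proof.* Start from $\Lambda I$ and laminate with $\lambda I$ successively in the directions $e_2,\dots,e_n$. The result is diagonal. Its first entry is at least $2^{1-n}\Lambda$, and its other entries lie in $[\lambda,2\lambda]$. Averaging over the permutations of $e_2,\dots,e_n$, we obtain
$$d_1\,e_1\otimes e_1+d_2(I-e_1\otimes e_1)\in\mathcal G(\lambda,\Lambda),\qquad d_1\ge2^{1-n}\Lambda,\quad \lambda\le d_2\le2\lambda .$$
Take the midpoint of this matrix and $(4\lambda-d_2)I$. Then take convex combinations with $2\lambda I$, and rotate. This gives
$$2\lambda I+\mu\,e\otimes e\in\mathcal G(\lambda,\Lambda)\qquad(|e|=1,\ \ 0\le\mu\le2^{-n}\Lambda-\lambda).$$
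A symmetric matrix with orthonormal eigenvectors $f_i$ and eigenvalues $\kappa_i\in[2\lambda,\Lambda/(n2^n)]$ is the average of the $n$ matrices $2\lambda I+n(\kappa_i-2\lambda)f_i\otimes f_i$. It therefore belongs to $\mathcal G(\lambda,\Lambda)$. Lemma 3.2(1) concludes the proof. ∎

## 4. Dimension three and higher

### 4.1. A rotating helical medium

**Lemma 4.1 (An explicit cell problem).** *Let $n\ge3$, $\lambda,\mu>0$ and $\sigma\in\mathbb R$. Set*
$$\phi=x_3+\sigma t,\qquad v=\cos\phi\;e_1+\sin\phi\;e_2+e_3,\qquad A=\lambda I+\mu\,v\otimes v .$$
*Then $A$ takes its values in $\mathcal S(\lambda,\lambda+2\mu)$, and*
$$A_*=\lambda I+p\,(e_1\otimes e_1+e_2\otimes e_2)+q\,e_1\wedge e_2+\mu\,e_3\otimes e_3,$$
*where*
$$p=\frac\mu2\,\frac{\lambda(\lambda+\mu)+\sigma^2}{(\lambda+\mu)^2+\sigma^2}\le\frac\lambda2+\frac{\sigma^2}{2\mu},\qquad q=\frac{\mu^2\sigma}{2\big((\lambda+\mu)^2+\sigma^2\big)} .\tag{4.1}$$

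*Proof.* For $\xi=e_l$ with $l\ge3$, the field $A\xi$ is divergence free. So the corrector vanishes and $A_*\xi=\langle A\rangle\xi$.

We treat $e_1$ and $e_2$ together by taking $\xi=e_1+ie_2$. Look for a solution of the form $u=\xi\cdot x-ize^{i\phi}$ with $z\in\mathbb C$. Then
$$\nabla u=\xi+ze^{i\phi}e_3,\qquad v\cdot\nabla u=(1+z)e^{i\phi}.$$
The equation $\partial_tu=\operatorname{div}(A\nabla u)$ becomes $\sigma z=i\big(\lambda z+\mu(1+z)\big)$. Its solution satisfies
$$1+z=\frac{\lambda+i\sigma}{\lambda+\mu+i\sigma}.$$
Since $\langle e^{i\phi}v\rangle=\xi/2$, we find
$$A_*\xi=\Big(\lambda+\frac\mu2(1+z)\Big)\xi=(\lambda+p+iq)\,\xi .$$
Taking real and imaginary parts gives the result. ∎

**Corollary 4.2 (Antisymmetric blocks).** *Let $n\ge3$, $\Lambda\ge4\lambda$ and $|b|\le\Lambda/80$. Let $(f_l)$ be an orthonormal basis and let $i\ne j$. Then $G\mathcal S(\lambda,\Lambda)$ contains a matrix $b\,f_i\wedge f_j+D$, where $D$ is diagonal in this basis and*
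$$0\le D\le2\lambda I+\frac{400\,b^2}\Lambda\,(f_i\otimes f_i+f_j\otimes f_j).$$

*Proof.* By Lemma 3.2(5), we may take the standard basis and $(i,j)=(1,2)$. Apply Lemma 4.1 with $\mu=\Lambda/4$, so that $\lambda\le\mu$ and $\lambda+2\mu\le\Lambda$.

The number $q$ is a continuous odd function of $\sigma$, and $q\ge\sigma/10$ for $0\le\sigma\le\mu$. Since $20|b|\le\mu$, we can choose $\sigma$ with $|\sigma|\le20|b|$ and $q=2b$.

Now laminate $A_*$ with $\lambda I$ in the direction $e_3$. The antisymmetric part becomes $b\,e_1\wedge e_2$. The third diagonal entry becomes at most $2\lambda$, and the entries of higher index remain equal to $\lambda$. By (4.1), the first two diagonal entries are
$$\lambda+\frac p2\le\frac{5\lambda}4+\frac{\sigma^2}\Lambda\le2\lambda+\frac{400\,b^2}\Lambda.\qquad∎$$

### 4.2. Proof of Theorem 2.2

We first prove that
$$\mathcal M(\alpha,\beta)\subset G\mathcal S(\lambda,\Lambda)\qquad\text{for }\lambda=\alpha/4,\quad\Lambda=800\,n^4\beta .\tag{4.2}$$

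Let $A\in\mathcal M(\alpha,\beta)$. Choose an orthonormal basis $(f_l)$ in which $S=A^{\rm sym}$ is diagonal. Its eigenvalues $\kappa_l$ lie in $[\alpha,\beta]$. Write
$$A=S+\sum_{i<j}k_{ij}\,f_i\wedge f_j .$$
We have $k_{ij}^2\le|Af_j|^2\le\beta\kappa_j$, and in the same way $k_{ij}^2\le\beta\kappa_i$.

Let $m=n(n-1)/2$ and $b_{ij}=2mk_{ij}$. Then
$$|b_{ij}|\le n^2\beta\le\frac\Lambda{80},\qquad\frac{400\,b_{ij}^2}\Lambda\le\frac12\min(\kappa_i,\kappa_j),\qquad2\lambda I\le\frac12S .$$
Corollary 4.2 provides matrices $B_{ij}=b_{ij}f_i\wedge f_j+D_{ij}$ in $G\mathcal S(\lambda,\Lambda)$, with $0\le D_{ij}\le S$. Set
$$S'=2S-\frac1m\sum_{i<j}D_{ij}.$$
Then $S\le S'\le2S$, so $S'\in\mathcal S(\lambda,\Lambda)$. Moreover,
$$A=\frac12S'+\frac1{2m}\sum_{i<j}B_{ij}.$$
This is a convex combination, and (4.2) follows.

Finally, Lemma 3.3 gives $G\mathcal S(\alpha/4,800n^4\beta)\subset\mathcal G(\alpha/8,800n^52^n\beta)$. ∎

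## 5. The plane

The helical medium needs a third direction. In the plane we use the four-step exchange cycle that Rudner, Lindner, Berg and Levin [RLBL13] introduced for periodically driven quantum lattices. Each exchange is realized here by heat conduction along a rotating interface.

### 5.1. A checkerboard cycle

**Proposition 5.1 (A purely antisymmetric limit).** *Let $n=2$. For each $\delta\in(0,\frac1{100})$ there is a periodic, symmetric, bounded and uniformly elliptic field $A$ such that*
$$\|A_*-e_1\wedge e_2\|\le C\delta,$$
*where $C$ is an absolute constant.*

*Proof.* We construct admissible pairs that are measures, mollify them, and only then choose $A$.

*Step 1: the cycle.* Tile the plane by the unit squares $Q_k$ centred at $k\in\mathbb Z^2$. Call $Q_k$ black if $k_1+k_2$ is even, and white otherwise. Set
$$(d_1,d_2,d_3,d_4)=(e_1,\ e_2,\ -e_1,\ -e_2),\qquad(w_1,w_2,w_3,w_4)=(0,\ -e_1,\ e_1-e_2,\ e_2).$$
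With indices taken modulo $4$, we have $w_{i+1}=-d_i-w_i$.

We define a map $U:\mathbb R\times\mathbb R^2\to\mathbb R^2$ that is $1$-periodic in time. At time $(i-1)/4$, it equals $k-w_i$ on each black square $Q_k$, and $k+w_i$ on each white square $Q_k$.

During the interval $I_i=[(i-1)/4,\,i/4]$, pair each black square $Q_k$ with $Q_{k+d_i}$. The resulting dominoes tile the plane. Fix one of them, $D$, with centre $z=k+d_i/2$. At the beginning of $I_i$, the values of $U$ on its two halves are
$$P=k-w_i,\qquad P'=k+d_i+w_i .$$
Let $\nu(t)$ be the unit vector that turns counterclockwise from $d_i$ to $-d_i$ at constant speed during $I_i$. Write $\dot\nu=4\pi\tau$, so that $\tau(t)$ is a unit vector orthogonal to $\nu(t)$. In $D$, set
$$U=P+(P'-P)\,h,\qquad h(t,x)=\mathbf 1_{\{x\in D:\ (x-z)\cdot\nu(t)>0\}} .$$
At the end of $I_i$, the two values have been exchanged. Since $w_{i+1}=-d_i-w_i$, this is the state prescribed at time $i/4$. Thus $U$ is continuous in time with values in $L^1_{\rm loc}$. Moreover, $U-x$ is bounded and $2\mathbb Z^2$-periodic in $x$.

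*Step 2: the flux.* The interface in $D$ is a chord through the centre,
$$\Gamma(t)=\{z+r\tau(t):\ |r|<\rho(t)\},\qquad\tfrac12\le\rho(t)\le\tfrac{\sqrt5}2 .$$
Let $\ell$ be the length measure on $\Gamma(t)$. Then $\partial_th=4\pi r\,\ell$. The vector measure
$$m=2\pi(r^2-\rho^2)\,\tau\,\ell$$
has a density that vanishes at both ends of the chord. Hence $\operatorname{div}m=\partial_th$ in the whole plane. Testing this identity with the coordinate functions gives
$$\int_{I_i}m(t)(\mathbb R^2)\,dt=\int_{Q_{k+d_i}}x\,dx-\int_{Q_k}x\,dx=d_i .$$

Define the matrix-valued measure $J$ as the sum over all dominoes of $m\otimes(P'-P)$, where $P'-P=d_i+2w_i$. Then $\operatorname{div}(J\xi)=\partial_t(U\cdot\xi)$ for every $\xi\in\mathbb R^2$. Each domino has area $2$, so
$$\begin{aligned}\langle J\rangle&=\frac12\sum_{i=1}^4d_i\otimes(d_i+2w_i)\\&=\frac12\big(e_1\otimes e_1+e_2\otimes(e_2-2e_1)-e_1\otimes(e_1-2e_2)-e_2\otimes e_2\big)=e_1\wedge e_2 .\end{aligned}$$

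*Step 3: mollification.* Convolve $U$ and $J$ in $x$ with a standard radial mollifier supported in the ball of radius $\delta$. Call the results $U_\delta$ and $J_\delta$. For a unit vector $\xi$, set
$$e=\nabla(U_\delta\cdot\xi),\qquad j=J_\delta\xi .$$
The map $U_\delta-x$ is periodic and Lipschitz in $(t,x)$. So $(e,j)$ is admissible for $\xi$, and
$$\langle j\rangle=(e_1\wedge e_2)\xi,\qquad|e|+|j|\le C/\delta .$$

At each time, split the plane into three sets that do not depend on $\xi$.

- $G$ is the set of points at distance more than $\delta$ from all domino boundaries.
- $Z$ is the set of points outside $G$ that lie within $6\delta$ of an endpoint of a chord.
- $O$ is the rest of the plane.

At a point of $G$, the mollifier sees only one domino. Hence $e$ is parallel to $\nu$ and $j$ is parallel to $\tau$ there.

Let $x\notin G$, and let $y=z+r\tau$ be a point of a chord with $|x-y|\le\delta$. Then $y$ is within $2\delta$ of the boundary of its domino $D$. Since $D$ is convex and contains the disc of radius $\frac12$ centred at $z$,
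$$2\delta\ge\operatorname{dist}(y,\partial D)\ge\tfrac12\big(1-|r|/\rho\big).$$
Thus $\rho-|r|\le5\delta$. This shows that $x\in Z$, and that the density of $m$ at $y$ is at most $C\delta$. Consequently, $j=0$ on $O$ and $|j|\le C$ on $Z$. Note also that $Z$ has area at most $C\delta^2$ in each period cell.

*Step 4: the coefficients.* Define
$$A=\delta^3I+\delta^{-3}\,\tau\otimes\tau\ \text{ on }G,\qquad A=\delta I\ \text{ on }Z,\qquad A=\delta^3I\ \text{ on }O .$$
By Step 3, the quantity $Ae\cdot e+A^{-1}j\cdot j$ is at most $C\delta$ on $G\cup O$, and at most $C/\delta$ on $Z$. Its mean is therefore at most $C\delta$. Lemma 3.1 gives, for all unit vectors $\xi$ and $\eta$,
$$\big|(e_1\wedge e_2-A_*)\xi\cdot\eta\big|^2\le C\delta\,(A_*\eta\cdot\eta).$$
Taking $\xi=\eta$ shows that $A_*\eta\cdot\eta\le C\delta$. Inserting this bound in the same inequality proves the proposition. ∎

### 5.2. Proof of Theorem 2.1

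Let $\mathcal C$ be the union of the sets $\mathcal G(\lambda_0,\Lambda_0)$ over all $0<\lambda_0<\Lambda_0$. By Lemma 3.2, $\mathcal C$ is convex and invariant under positive dilations and orthogonal conjugation. By Lemma 3.3, it contains the homogenized matrix of every periodic, symmetric, bounded and uniformly elliptic field.

The closure of $\mathcal C$ therefore contains all symmetric nonnegative matrices. By Proposition 5.1, it also contains $e_1\wedge e_2$. When $n\ge3$, use for this the field $A(t,x_1,x_2)\oplus\delta I$, whose homogenized matrix is $A_*\oplus\delta I$. By orthogonal invariance, the closure contains all the matrices $\pm e_i\wedge e_j$. Being a convex cone, it contains every matrix whose symmetric part is nonnegative.

A convex set in finite dimension has the same interior as its closure. Hence
$$\mathcal C\supset\mathcal O:=\{B:\ B^{\rm sym}>0\}.$$

Since $\alpha>\lambda$, the set $\mathcal M(\alpha,\beta)-\lambda I$ is a compact subset of the open set $\mathcal O$. Cover it by finitely many closed cubes contained in $\mathcal O$. All the vertices of these cubes lie in a single $\mathcal G(\lambda_0,\Lambda_0)$. By convexity,
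$$\mathcal M(\alpha,\beta)-\lambda I\subset\mathcal G(\lambda_0,\Lambda_0).$$
Choose $\theta\in(0,\frac12]$ with $\lambda_0/\theta\ge\lambda$, and set $\Lambda=\max(\Lambda_0/\theta,\,2\lambda)$. For $A\in\mathcal M(\alpha,\beta)$, write
$$A=\theta\,\frac{A-\lambda I}\theta+(1-\theta)\,\frac{\lambda I}{1-\theta}.$$
This is a convex combination of two elements of $\mathcal G(\lambda,\Lambda)$. ∎

## 6. The optimal bound

Throughout this section, $c$ and $s$ are as in Section 2.2, and $\mathcal L=\mathcal L_n(\lambda,\Lambda)$. Expanding the square shows that a real matrix $A$ belongs to $\mathcal L$ if and only if
$$|A\xi+is\xi|^2\le2c\operatorname{Re}(A\xi\cdot\bar\xi)\qquad(\xi\in\mathbb C^n).\tag{6.1}$$

For symmetric $A$, condition (6.1) reads $(A-\lambda I)(\Lambda I-A)\ge0$. So $\mathcal S(\lambda,\Lambda)\subset\mathcal L$.

For real $\xi$, condition (6.1) reads
$$|A\xi|^2+\lambda\Lambda|\xi|^2\le(\lambda+\Lambda)\,A\xi\cdot\xi .$$
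This gives $\|A-cI\|\le(\Lambda-\lambda)/2$, hence $\lambda|\xi|^2\le A\xi\cdot\xi\le\Lambda|\xi|^2$, and then $|A\xi|^2\le\Lambda\,A\xi\cdot\xi$. So $\mathcal L\subset\mathcal M(\lambda,\Lambda)$.

### 6.1. Proof of Theorem 2.3(1)

We use compensated compactness, as in [MT97]. The left side of (6.1) is a convex function of the gradient and the flux, while the right side passes to the limit along solutions.

Let $A_k$ be $\mathcal L$-valued fields that G-converge to $A$. Fix $\xi\in\mathbb C^n$, a cylinder $Q$ and a nonnegative $\varphi\in C_c^\infty(Q)$. Choose a complex-valued $u\in C_c^\infty(Q)$ that equals $\xi\cdot x$ near the support of $\varphi$. Set $f=\partial_tu-\operatorname{div}(A\nabla u)$, and let $u_k$ solve the Cauchy–Dirichlet problem for $A_k$ with source $f$.

The coefficients are real, so the definition of G-convergence applies to real and imaginary parts separately. Thus $\nabla u_k\rightharpoonup\nabla u$ and $A_k\nabla u_k\rightharpoonup A\nabla u$. By the Aubin–Lions lemma, $u_k\to u$ in $L^2(Q)$. The local energy equality reads
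$$\operatorname{Re}\iint\varphi\,A_k\nabla u_k\cdot\nabla\bar u_k=\operatorname{Re}f(\varphi\bar u_k)+\frac12\iint|u_k|^2\,\partial_t\varphi-\operatorname{Re}\iint\bar u_k\,A_k\nabla u_k\cdot\nabla\varphi .$$
Each term on the right converges to the corresponding term for $u$ and $A$. Hence so does the left side. By weak lower semicontinuity and (6.1),
$$\iint\varphi\,|A\xi+is\xi|^2\le\liminf_k\iint\varphi\,|A_k\nabla u_k+is\nabla u_k|^2\le2c\operatorname{Re}\iint\varphi\,A\xi\cdot\bar\xi .$$
Letting $\varphi$ vary, and $\xi$ range over a countable dense set, we obtain $A\in\mathcal L$ almost everywhere.

Finally, let $A\in\mathcal L$ and $K=(A-A^T)/2$. Since $K$ is real and antisymmetric, there is a unit vector $\xi\in\mathbb C^n$ with $K\xi=i\|K\|\xi$. Then
$$\|K\|+s=\operatorname{Im}\big((A-cI+isI)\xi\cdot\bar\xi\big)\le c .$$
This is (2.1), because $c-s=\frac12(\sqrt\Lambda-\sqrt\lambda)^2$. ∎

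### 6.2. Proof of Theorem 2.3(2)

We prescribe the correctors first and choose the coefficients afterwards, as is done for the laminates in [Dir26]. The correctors will be sums of many small travelling waves, each in its own extra direction.

Since $\|isI\|<c$, we may move $A$ slightly towards $cI$ and assume that $\|A-cI+isI\|<c$. For some $\theta>0$, the Hermitian matrix
$$Z=2c\,A^{\rm sym}-(A+isI)^*(A+isI)-\theta I$$
is then nonnegative. Below, $C$ denotes constants that depend only on $A$, $n$, $\lambda$, $\Lambda$ and $\theta$.

*Step 1: the fields.* Let $m\ge1$. Take $m$ copies of each row of $m^{-1/2}Z^{1/2}$. This gives complex row vectors $z_1,\dots,z_{nm}$ with
$$\sum_lz_l^*z_l=Z,\qquad\sum_l|z_l|^4\le C/m .$$
Let $N=n+nm$, write the points of $\mathbb R^N$ as $(x,y)$ with $y\in\mathbb R^{nm}$, and set $\phi_l=y_l-st$.

Let $P$ be the complex $N\times n$ matrix whose first $n$ rows form $A+isI$ and whose remaining rows are the vectors $z_le^{i\phi_l}$. Define real matrices $E$ and $J$ by $P=J+isE$.

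For $\xi\in\mathbb R^n$, set
$$\varphi=-\frac1s\sum_l\operatorname{Re}\big(z_l\xi\,e^{i\phi_l}\big).$$
Then $E\xi=\iota\xi+\nabla\varphi$, and
$$\partial_t\varphi=-\sum_l\operatorname{Im}\big(z_l\xi\,e^{i\phi_l}\big)=\operatorname{div}(J\xi).$$
So $(E\xi,J\xi)$ is admissible for $\iota\xi$, and $\langle J\rangle=\iota A$.

*Step 2: pointwise identities.* By the choice of $Z$, the matrix $P^*P$ equals $2cA^{\rm sym}-\theta I$, which is real. On the other hand,
$$P^*P=J^TJ+s^2E^TE+is\,(J^TE-E^TJ).$$
Hence $E^TJ$ is symmetric and
$$J^TJ+s^2E^TE=2cA^{\rm sym}-\theta I .$$
In particular, $\|E\|+\|J\|\le C$.

Next,
$$P^TP=(A+isI)^T(A+isI)+W,\qquad W=\sum_lz_l^Tz_l\,e^{2i\phi_l}.$$
Taking imaginary parts gives $2s\,E^TJ=2s\,A^{\rm sym}+\operatorname{Im}W$. Therefore
$$T:=2c\,E^TJ-J^TJ-s^2E^TE=\theta I+\frac cs\operatorname{Im}W .$$
The functions $e^{2i\phi_l}$ are orthogonal, so $\langle\|W\|^2\rangle\le\sum_l|z_l|^4\le C/m$. By Chebyshev's inequality, $T$ is positive definite outside a periodic set of relative measure at most $C/m$.

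*Step 3: the coefficients.* Set $X=J-\lambda E$. The matrix $E^TX$ is symmetric, and a direct computation gives
$$(\Lambda-\lambda)\,E^TX=X^TX+T .$$
Where $T>0$, the matrix $E^TX$ is thus positive definite. There we use the Krein–von Neumann extension formula and set
$$B=\lambda I+X(E^TX)^{-1}X^T .$$
This matrix is symmetric and satisfies $BE=J$ and $B\ge\lambda I$. The nonzero eigenvalues of $B-\lambda I$ are those of
$$(E^TX)^{-1/2}\,X^TX\,(E^TX)^{-1/2},$$
and they are at most $\Lambda-\lambda$. So $B\in\mathcal S(\lambda,\Lambda)$. On the remaining set, let $B=cI$.

We now have $\langle|(J-BE)\xi|^2\rangle\le C|\xi|^2/m$. Since $B_*\in\mathcal M(\lambda,\Lambda)$, Lemma 3.1 gives
$$\|\iota A-B_*\iota\|\le Cm^{-1/2}.$$
This proves the first assertion.

For the last assertion, take $n=2$ and $A=cI+(c-s)\,e_1\wedge e_2$. The matrix $A-cI+isI$ is normal, with eigenvalues $ic$ and $i(2s-c)$, so $A\in\mathcal L$. The antisymmetric part of the corresponding $B_*$ has norm at least $c-s-\varepsilon$. ∎

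## 7. Two applications

### 7.1. Convection as a limit of conduction

Let $K$ be a bounded antisymmetric field, and let $v_j=-\sum_i\partial_iK_{ij}$ be the associated divergence-free drift. For $\alpha>0$,
$$\partial_t+v\cdot\nabla-\alpha\Delta=\partial_t-\operatorname{div}\big((\alpha I+K)\nabla\,\cdot\,\big).$$
Define the Péclet number by $\mathrm{Pe}=\|K\|_\infty/\alpha$.

**Corollary 7.1.** *Let $n\ge2$. The operator $\partial_t+v\cdot\nabla-\alpha\Delta$ is a G-limit of operators $\partial_t-\operatorname{div}(a_k\nabla\,\cdot\,)$, where the $a_k$ take two fixed values $\lambda<\Lambda$. Any such approximation has $\Lambda/\lambda\ge1+\mathrm{Pe}^2$. If $n\ge3$, there is one with $\Lambda/\lambda\le C(n)(1+\mathrm{Pe}^2)$.*

*Proof.* For real $\xi$, we have $(\alpha I+K)\xi\cdot\xi=\alpha|\xi|^2$ and $|(\alpha I+K)\xi|^2=\alpha^2|\xi|^2+|K\xi|^2$. So $\alpha I+K$ is $\mathcal M(\lambda,\Lambda)$-valued exactly when $\lambda\le\alpha$ and $\Lambda\ge\alpha(1+\mathrm{Pe}^2)$. Now apply Theorems 2.1, 2.2 and 2.3(1). ∎

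### 7.2. Failure of Rayleigh's principle

For symmetric time-independent coefficients, $A\le B$ implies $A_*\le B_*$. With time dependence this fails, even up to a constant factor.

**Corollary 7.2.** *Let $n\ge3$ and $0<\lambda<1$. There are smooth, periodic, symmetric and uniformly elliptic fields $A\le B$ such that*
$$A_*e_1\cdot e_1\ge\tfrac1{10},\qquad B_*e_1\cdot e_1\le2\lambda .$$

*Proof.* Use Lemma 4.1 with $\sigma=1$, taking $\mu=1$ for $A$ and $\mu=1/\lambda$ for $B$. Both bounds follow from (4.1). ∎
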